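\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Area and boundary components of a minimal surface]{Area, boundary components and the isoperimetric inequality for minimal surfaces in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a compact orientable minimal surface, of area $A$ and boundary length $L$, immersed in a Cartan--Hadamard manifold of any dimension. We prove the sharp inequality $4\pi A\leq L^2$ when the longest boundary component has length at most $L/50$, and also when it has length at least $9L/10$. The genus, the number of boundary curves and their relative position are not otherwise restricted. We do not reach the sharp constant in all the remaining cases, but we show that $4\pi A\leq \frac{21}{20}L^2$ always holds.
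\end{abstract}
\maketitle

\section{Introduction}

An old problem asks whether a compact minimal surface of area $A$ and boundary length $L$ satisfies the isoperimetric inequality of the plane,
\begin{equation}\label{iso}
4\pi A\leq L^2 .
\end{equation}
In Euclidean space, Carleman \cite{Car} proved this for discs. Li, Schoen and Yau \cite{LSY} and Choe \cite{Ch1} proved it for weakly connected and for radially connected boundaries. Arbitrary boundaries were treated by Brendle \cite{Br} in codimension at most two, and very recently by Li, Wu and Zhou \cite{LWZ} in every codimension. The survey \cite{Ch3} describes the history of the problem and its Riemannian versions.

Much less is known in a Cartan--Hadamard manifold, that is, a complete simply connected manifold of non-positive sectional curvature. There \eqref{iso} was proved by Chavel \cite{Cha} for a connected boundary, and by Choe \cite{Ch2} for two boundary components or a radially connected boundary (see also \cite{CG} for hyperbolic space). It follows for area-minimizing surfaces, because each boundary curve can be spanned separately. This comparison is not available for a surface that is only stationary. For such a surface with arbitrary boundary, the best bound we know of in the literature is Simon's inequality
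\begin{equation}\label{simon}
4\pi A\leq 2L^2 ,
\end{equation}
whose proof (see \cite[\S 4]{Top}) needs only Hessian comparison. The improvements of \eqref{simon} by Ros and Stone \cite{Ch3,St} use the linear structure of $\mathbb R^n$, and so does \cite{LWZ}.

This leaves the following questions for minimal surfaces in Cartan--Hadamard manifolds.
\begin{enumerate}
\item Does \eqref{iso} hold for surfaces with many boundary curves, with no assumption on their position?
\item How far can the constant in \eqref{simon} be lowered for an arbitrary boundary?
\end{enumerate}

We answer the first question in two opposite situations. Throughout, $N^n$ is a Cartan--Hadamard manifold and $P$ is a compact surface with smooth boundary, not necessarily connected.

\begin{theorem}\label{short}
Let $\varphi:P\to N^n$ be a minimal immersion, with $P$ orientable. If every component of $\partial P$ has length at most $L/50$, then $4\pi A<L^2$.
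\end{theorem}

\begin{theorem}\label{long}
Let $\varphi:P\to N^n$ be a minimal immersion, with $P$ orientable. If some component of $\partial P$ has length at least $9L/10$, then $4\pi A\leq L^2$, and the inequality is strict unless $\partial P$ is connected. The same holds for non-orientable $P$ with $17/18$ in place of $9/10$.
\end{theorem}

As for the second question, Theorem \ref{universal} lowers the constant from $2$ to $21/20$ for all orientable surfaces. Our answer to the full problem is therefore partial. We do not prove \eqref{iso} in general when the longest component has length between $L/50$ and $9L/10$, and only Theorem \ref{long} applies to non-orientable surfaces.

The work closest to ours is \cite{LWZ}. Two ideas that we use appear there. The first is to add a Banchoff--Pohl integral \cite{BP} to the integral in Simon's argument, so that the sum counts the area twice. The second is to bound that sum by a single double integral over the boundary, using a modification of Simon's vector field. The arguments of \cite{LWZ} rely on random linear projections and on constant vector fields, and neither exists in $N$. We replace the projections by the map of directions at a point of the surface, which Rauch comparison controls. Jacobi fields were used in a similar way for Banchoff--Pohl inequalities in \cite{How,Hoi}. We then work only with radial fields, at the cost of the factor $21/20$.

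To remove this factor for short curves, we prove a weighted form of the double counting (Theorem \ref{count}). It confines the loss to points encircled by a boundary curve that lies far from the rest of the boundary. For such a curve a truncated radial field recovers more than was lost. For Theorem \ref{long} we combine Chavel's argument with a differential inequality for the area outside an extrinsic ball.

\subsection{Outline}
Section \ref{prelim} collects the comparison estimates and an inequality for plane curves. The main results are stated in Section \ref{main} and some consequences in Section \ref{cors}. Sections \ref{p1}--\ref{p4} prove the main results. Theorems \ref{short} and \ref{long} and the corollaries are proved in Section \ref{p5}.

\section{Preliminaries}\label{prelim}

\subsection{The extrinsic distance}
Let $\varphi:P\to N$ be a smooth minimal immersion. Write $\Gamma=\partial P$, with components $\Gamma_i$, outward unit conormal $\eta$ and unit tangent $\tau$. If $P$ is oriented, $\tau$ gives the boundary orientation. We rescale the metric of $N$ so that $L=2\pi$, and we put
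$$
d\mu=\frac{dA}{\pi},\qquad d\nu=\frac{d(\text{length})}{2\pi},\qquad \lambda_i=\nu(\Gamma_i),\qquad a=\mu(P)=\frac{4\pi A}{L^2}.
$$
Thus $\sum_i\lambda_i=1$, and \eqref{iso} reads $a\leq1$.

Given $o\in N$, let $r=r_o=\dist_N(o,\varphi(\cdot))$, and let $D_R(o)=\{r\leq R\}\subset P$ be the closed extrinsic ball. The operators $\nabla$ and $\Delta$ are those of $P$. Put $\varepsilon=\sqrt{1-|\nabla r|^2}$. Hessian comparison \cite{GW} and minimality give $\Delta r\geq(1+\varepsilon^2)/r$. Hence
\begin{equation}\label{div}
\frac12\int_P\Big(f\,\frac{1+\varepsilon^2}{r}+\langle\nabla f,\nabla r\rangle\Big)d\mu\leq\int_\Gamma f\,\partial_\eta r\,d\nu
\end{equation}
for every bounded $f\geq0$ that is locally Lipschitz off the finite set $\varphi^{-1}(o)$ and satisfies $|\nabla f|=O(1/r)$. To see this, apply the divergence theorem to $f\nabla r$ outside small discs or half-discs around $\varphi^{-1}(o)$. Note also that $|\partial_\eta r|^2\leq 1-(\partial_\tau r)^2$.

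The following consequences are standard.

\begin{proposition}
For all $T,R>0$,
\begin{align}
\frac12\int_P\frac{1+\varepsilon^2}{r}\,d\mu&\leq\frac aT+\int_\Gamma\Big(1-\frac rT\Big)_+d\nu,\label{trunc}\\
\mu(D_R(o))&\leq\int_\Gamma\min(r,R^2/r)\,d\nu,\label{ball1}\\
\mu(D_R(o))&\leq\int_\Gamma\min(r,R)\,\partial_\eta r\,d\nu.\label{ball2}
\end{align}
If $o\notin\varphi(\Gamma)$, then
\begin{equation}\label{mono}
\#\varphi^{-1}(o)+\int_P\frac{\varepsilon^2}{r^2}\,d\mu\leq\int_\Gamma\frac{\partial_\eta r}{r}\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
For $f=(1-r/T)_+$ the integrand on the left of \eqref{div} is at least $(1+\varepsilon^2)/r-2/T$ almost everywhere. For $f=\min(r,R^2/r)$ and for $f=\min(r,R)$ it equals $2$ on $\{r<R\}$ and is non-negative elsewhere. We pass to closed balls by continuity in $R$. Finally, \eqref{mono} follows by integrating $\Delta\log r\geq2\varepsilon^2/r^2$, since $\nabla\log r$ has flux $2\pi$ at each point of $\varphi^{-1}(o)$.
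\end{proof}

\subsection{Comparison for pairs of points}
For $x,y\in P$ let $r=r(x,y)=\dist_N(\varphi(x),\varphi(y))$. When $r>0$, define the unit vector
$$
e(x,y)=-\frac1r\exp_{\varphi(y)}^{-1}\varphi(x)\in T_{\varphi(y)}N .
$$
Its component tangent to $P$ at $y$ is $z(x,y)=\nabla_yr$. We write $\varepsilon(x,y)=\sqrt{1-|z|^2}$ for the length of its normal component. By Rauch comparison $\exp^{-1}_{\varphi(y)}$ is $1$-Lipschitz, so
\begin{equation}\label{rauch}
r^2\,|d_xe(V)|^2\leq|V|^2-(d_xr(V))^2\qquad\text{for }V\in T_xP .
\end{equation}

For $x\in\Gamma$, a dot denotes the derivative in $x$ along $\tau$. We put
$$
c=\dot r,\qquad s=\sqrt{1-c^2},\qquad v=r|\dot z| .
$$
Then $\dot z=\nabla_yc$ and $v\leq r|\dot e|\leq s$. Since $\dot e\perp e$, we have
$\langle\dot z,z\rangle=\langle\dot e,z-|z|^2e\rangle=-\langle\dot e-\dot z,e-z\rangle$. These two expressions give
\begin{equation}\label{twist}
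r|\langle\dot z,z\rangle|\leq s\,\varepsilon|z|,\qquad r|\langle\dot z,z\rangle|\leq\varepsilon\sqrt{s^2-v^2}.
\end{equation}

If also $y\in\Gamma$, we put $c'=-\langle e,\tau(y)\rangle=-\partial_{\tau(y)}r$ and $s'=\sqrt{1-c'^2}$. Then
\begin{equation}\label{mixed}
|\partial_{\eta(y)}r|\leq s',\qquad r|\partial_{\tau(y)}c|=r|\langle\dot e,\tau(y)\rangle|\leq ss' .
\end{equation}
Exchanging $x$ and $y$ turns $(c,c',s,s')$ into $(-c',-c,s',s)$. Let $G$ be a union of components of $\Gamma$, let $g$ and $h$ be increasing functions, and let $h$ be odd. Integrating $(g(s)-g(s'))(s-s')\geq0$ and $(h(c)-h(c'))(c-c')\geq0$, we obtain
\begin{equation}\label{rearr}
\iint_{G\times G}\big(g(s)s'+h(c)c'\big)\,d\nu\,d\nu\leq\iint_{G\times G}\big(g(s)s+h(c)c\big)\,d\nu\,d\nu .
\end{equation}

The set $P_0=P\setminus\varphi^{-1}(\varphi(\Gamma))$ has full measure. For $y\in P_0$ define
$$
J_i(y)=\int_{\Gamma_i}\frac{d\nu(x)}{r},\qquad \ell_i(y)=\int_{\Gamma_i}\frac sr\,d\nu(x),\qquad w_i(y)=\int_{\Gamma_i}z\wedge\dot z\,d\nu(x).
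$$
The last definition requires $P$ to be oriented, and $\wedge$ is the determinant in $T_yP$. Omitting the index $i$ means summing over $i$. The closed plane curve $z(\cdot,y)|_{\Gamma_i}$ lies in the unit disc of $T_yP$. Its signed area is $\pi w_i$ and its length is at most $2\pi\ell_i$.

By \eqref{mono} we have $J\geq\ell\geq1$. By \eqref{trunc} with $T\to\infty$ we have $\int_PJ\,d\mu\leq2$. This proves \eqref{simon}, and it shows that $J_i$, $\ell_i$ and $w_i$ are integrable.

\subsection{Curves in the unit disc}

\begin{proposition}\label{crofton}
Let $z$ be a finite family of smooth closed curves in the closed unit disc $D$, with total signed area $\pi w$. If $0<w<1$, then
$$
w(1-w)\leq\frac{2}{\pi^2}\oint(1-|z|^2)\,|dz| .
$$
\end{proposition}

\begin{proof}
Let $k(\xi)$ be the total winding number around $\xi$. Its mean over $D$ is $w$. Every integer $k$ satisfies $|k-w|\geq w+(1-2w)k$. Therefore
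$$
\iint_{D\times D}|k(\xi)-k(\zeta)|\,d\xi\,d\zeta\geq\pi\int_D|k-w|\geq2\pi^2w(1-w).
$$
For almost every pair, $|k(\xi)-k(\zeta)|$ is at most the number of crossings of the segment $[\xi,\zeta]$ with the curves. We parametrize the crossings by $\xi=z-\alpha u$ and $\zeta=z+\beta u$, with $u\in S^1$, $0<\alpha<\alpha_0$ and $0<\beta<\beta_0$. Here $\alpha_0\beta_0=1-|z|^2$ and $\alpha_0+\beta_0\leq2$. The Jacobian is $(\alpha+\beta)|u\wedge\dot z|$. So the double integral is at most
$$
\oint\int_{S^1}\frac{\alpha_0\beta_0(\alpha_0+\beta_0)}{2}\,|u\wedge dz|\,du\leq4\oint(1-|z|^2)\,|dz| ,
$$
which proves the claim.
\end{proof}

\section{Main Results}\label{main}

We keep the notation and the normalization of Section \ref{prelim}. For $O=P_0$, our first result is a Riemannian counterpart of the lower bound in \cite[(1.7)]{LWZ}. The freedom to choose $O$ is what will give the sharp constant.

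\begin{theorem}\label{count}
Let $P$ be oriented. For every measurable set $O\subset P_0$,
\begin{equation}\label{weighted}
\int_O(\ell+w-2)\,d\mu+\frac14\int_{P_0\setminus O}(\ell-1)\,d\mu\geq0 .
\end{equation}
Moreover,
\begin{equation}\label{meanw}
\frac12\int_Pw\,d\mu=\iint_{\Gamma\times\Gamma}cc'\,d\nu\,d\nu .
\end{equation}
\end{theorem}

\begin{theorem}\label{universal}
Every compact orientable minimal surface immersed in a Cartan--Hadamard manifold satisfies $4\pi A\leq\frac{21}{20}L^2$.
\end{theorem}

The excess over the sharp constant can come only from boundary curves of the following kind.

\begin{definition}
Let $B_i$ be the set of points $y\in P_0$ such that
$$
\Gamma_i\subset D_{\pi\lambda_i}(\varphi(y))\qquad\text{and}\qquad\sum_{j\neq i}J_j(y)<\frac35 .
$$
The component $\Gamma_i$ is \emph{isolated} if $B_i\neq\emptyset$.
\end{definition}

\begin{theorem}\label{isolated}
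Let $P$ be orientable. If $\lambda_i\leq1/50$ for every isolated component $\Gamma_i$, then $4\pi A<L^2$.
\end{theorem}

The last result covers the case in which one component dominates.

\begin{theorem}\label{dominant}
Let $\kappa=21/20$ if $P$ is orientable, and $\kappa=2$ otherwise. Put $b=1-\lambda_1$ and suppose that $b\leq1/2$. Then
$$
\frac{4\pi A}{L^2}\leq1-b+b^2\Big(\frac{\pi^2}{6}+\kappa\Big(5+\log\frac1b\Big)\Big),
$$
where the last term is read as $0$ if $b=0$.
\end{theorem}

\section{Corollaries}\label{cors}

The first consequence applies, for instance, when a group of symmetries permutes many boundary curves transitively.

\begin{corollary}\label{equal}
If a compact orientable minimal surface in $N$ is bounded by at least $50$ curves, all of the same length, then $4\pi A<L^2$.
\end{corollary}

The second gives the Sobolev and Faber--Krahn inequalities of the plane up to the factor $21/20$, independently of the ambient dimension.

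\begin{corollary}\label{sobolev}
Let $P$ be a compact orientable minimal surface in $N$. Every smooth function $f\geq0$ on $P$ satisfies
$$
4\pi\int_Pf^2\leq\frac{21}{20}\Big(\int_P|\nabla f|+\int_{\partial P}f\Big)^2 .
$$
The first Dirichlet eigenvalue of $P$ is at least $\frac{20}{21}\,\pi j_0^2/A$, where $j_0$ is the first positive zero of the Bessel function of order zero.
\end{corollary}

\section{Proof of Theorem \ref{count}}\label{p1}

\subsection{The weighted inequality}
Fix $y\in P_0$. For $r(x,y)>0$ let $k(x,y)$ be the signed Jacobian of the map $x\mapsto z(x,y)$.

Choose an orthonormal basis of $T_xP$ with one vector in the kernel of $d_xr$. By \eqref{rauch}, the map $x\mapsto e(x,y)$ multiplies areas by at most $\varepsilon(y,x)/r^2$. Its differential takes values in $e^\perp$. The orthogonal projection $e^\perp\to T_yP$ multiplies areas by at most $\varepsilon(x,y)$, because its adjoint has singular values $1$ and $\varepsilon(x,y)$. Hence
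\begin{equation}\label{jac}
|k(x,y)|\leq\alpha(x,y)\,\alpha(y,x),\qquad\text{where }\alpha(x,y)=\frac{\varepsilon(y,x)}{r}.
\end{equation}

If $\varphi(x)=\varphi(y)$, let $k(x,y)$ be the determinant of the orthogonal projection of $d\varphi(T_xP)$ to $d\varphi(T_yP)$, and put $\alpha(x,y)=1$. The inequality in \eqref{jac} still holds, and $k(y,y)=1$.

Near a point $x_0$ of the fibre $\varphi^{-1}(\varphi(y))$ we have $\varepsilon(y,x)=O(r)$, so the Jacobian is integrable. The image under $z(\cdot,y)$ of a small positively oriented circle around $x_0$ converges in $C^1$ to minus the projection of the unit circle of $T_{x_0}P$. This ellipse has signed area $\pi k(x_0,y)$. Stokes' theorem and \eqref{mono} now give
\begin{align*}
w(y)-1&=\sum_{x\neq y,\ \varphi(x)=\varphi(y)}k(x,y)+\int_Pk(x,y)\,d\mu(x),\\
\ell(y)-1&\geq\sum_{x\neq y,\ \varphi(x)=\varphi(y)}\alpha(x,y)^2+\int_P\alpha(x,y)^2\,d\mu(x).
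\end{align*}

Consider the measure on $P\times P$
$$
\Lambda=\mu\otimes\mu+\int_{P_0}\ \sum_{x\neq y,\ \varphi(x)=\varphi(y)}\delta_{(x,y)}\,d\mu(y).
$$
By the area formula, its second term is the integral over $o\in\varphi(P_0)$, with respect to $\mathcal H^2/\pi$, of the counting measure on ordered pairs of distinct points of $\varphi^{-1}(o)$. So $\Lambda$ is symmetric. Also $\alpha\in L^2(\Lambda)$, since $\ell$ is integrable.

Let $m=1$ on $O$ and $m=1/4$ elsewhere, and write $\alpha^*(x,y)=\alpha(y,x)$. After symmetrization, the left side of \eqref{weighted} is at least
$$
\frac12\int\Big(m(y)\alpha^2+m(x)(\alpha^*)^2-\big(1_O(x)+1_O(y)\big)\alpha\alpha^*\Big)d\Lambda .
$$
The integrand is non-negative because $2\sqrt{m(x)m(y)}\geq1_O(x)+1_O(y)$. This proves \eqref{weighted}.

\subsection{The mean of $w$}
Fix $x\in\Gamma$ and regard $r$ and $c$ as functions of $y$. Then $(z\wedge\dot z)\,dA=dr\wedge dc=-d(c\,dr)$. The form $c\,dr$ is bounded, so the finitely many zeros of $r$ do not contribute to Stokes' formula. Therefore
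$$
\frac12\int_Pz\wedge\dot z\,d\mu(y)=\int_\Gamma cc'\,d\nu(y).
$$
Since $|z\wedge\dot z|\leq1/r$, we may integrate in $x$ and apply Fubini's theorem. This gives \eqref{meanw}. \qed

\section{Proof of Theorem \ref{universal}}\label{p2}

Fix $x\in\Gamma$. We apply \eqref{div} with $o=\varphi(x)$ and $f=(3+8s)/11$. Off the zeros of $r$, the function $s$ is the norm of a smooth vector-valued function of $y$, so it is locally Lipschitz. Almost everywhere we have $|\nabla s|\leq1/r$ and, by \eqref{twist}, $r|\langle\nabla s,\nabla r\rangle|\leq|c|\varepsilon|z|$. Using $|z|^2+\varepsilon^2=1$, we get
$$
11\big(f(1+\varepsilon^2)+r\langle\nabla f,\nabla r\rangle-s\big)\geq3(1-s)|z|^2+(6+5s)\varepsilon^2-8|c|\varepsilon|z| .
$$
The right side is non-negative because $12(6+5s)\geq64(1+s)$. Integrating \eqref{div} in $x$ and using \eqref{mixed} gives $\frac12\int_P\ell\,d\mu\leq\iint fs'\,d\nu\,d\nu$. Theorem \ref{count} with $O=P_0$ then yields
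\begin{equation}\label{first}
a\leq\iint_{\Gamma\times\Gamma}\Big(\frac{3+8s}{11}\,s'+cc'\Big)d\nu\,d\nu .
\end{equation}

For fixed $x$, the function $y\mapsto r\,(c-c^3/3)$, extended by zero where $r=0$, is Lipschitz on $\Gamma$. By \eqref{mixed} its derivative is at most $s^3s'-(c-c^3/3)c'$. The integral of this expression over $\Gamma$ is therefore non-negative. We add $1/20$ times the expression to the integrand of \eqref{first} and apply \eqref{rearr} with
$$
g(s)=\frac{3+8s}{11}+\frac{s^3}{20},\qquad h(c)=c-\frac{c-c^3/3}{20}.
$$
Thus $a$ is at most the maximum over $0\leq s\leq1$ of
$$
g(s)s+h(c)c=\frac{21}{20}+(1-s)\Big(\frac{3s}{11}-\frac{(1+s)(5+4s^2)}{60}\Big).
$$
Since $4s^3\geq6s^2-9s/4$, we have
$$
(1+s)(5+4s^2)\geq5+\frac{11}{4}s+10s^2\geq\Big(\frac{11}4+2\sqrt{50}\Big)s\geq\frac{180}{11}s .
$$
Hence $a\leq21/20$. \qed

\section{Proof of Theorem \ref{isolated}}\label{p3}

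\subsection{A second radial field}
Put $F(s)=(4+s^2+s^4)/6$. For $0\leq s\leq1$,
\begin{equation}\label{F}
s\leq F(s)\leq1,\qquad F(s)-\frac s4\geq\frac{19}{32}.
\end{equation}
The first bound is the arithmetic-geometric mean inequality. The last holds because the convex function $F(s)-s/4$ has its minimum at $s=1/2$. For $y\in P_0$ define
$$
F_i(y)=\int_{\Gamma_i}\frac{F(s)}{r}\,d\nu(x),\qquad E_i(y)=\frac{2\sqrt2}{3}\int_{\Gamma_i}\frac{\varepsilon^2v}{r}\,d\nu(x),
$$
and let $E=\sum_iE_i$.

Fix $x\in\Gamma_i$ and take $f=1-c^2/3=(2+s^2)/3$. Where $s>0$, \eqref{twist} gives
$$
r|\langle\nabla f,\nabla r\rangle|\leq\frac23|c|\varepsilon\sqrt{s^2-v^2}\leq\frac{c^2s^2}{6}+\frac23\varepsilon^2\Big(1-\frac{v^2}{s^2}\Big).
$$
Consequently
$$
f(1+\varepsilon^2)+r\langle\nabla f,\nabla r\rangle\geq F(s)+\varepsilon^2\Big(\frac{s^2}{3}+\frac{2v^2}{3s^2}\Big)\geq F(s)+\frac{2\sqrt2}{3}\varepsilon^2v .
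$$
The inequality between the outer terms also holds where $s=0$, since there $v=0$. By \eqref{div} and \eqref{mixed},
\begin{equation}\label{good}
\frac12\int_P(F_i+E_i)\,d\mu\leq\iint_{\Gamma_i\times\Gamma}\frac{2+s^2}{3}\,s'\,d\nu\,d\nu .
\end{equation}

\subsection{The choice of $O$}
Let
$$
Q=\sum_iF_i+E+\frac9{11}w,\qquad O=\Big\{y\in P_0: E(y)\geq\frac2{11}w(y)\Big\}.
$$
On $O$, \eqref{F} gives $Q-2\geq\ell+w-2$. We claim that
\begin{equation}\label{claim}
Q-2\geq\frac14(\ell-1)-0.36\sum_i1_{B_i}\qquad\text{on }P_0\setminus O .
\end{equation}

Let $y\in P_0\setminus O$, so that $w>0$. If $w<1$, Proposition \ref{crofton} applied to $z(\cdot,y)|_\Gamma$ gives
$$
E\geq\frac{\pi\sqrt2}{6}\,w(1-w)\geq0.74\,w(1-w).
$$
Since $0.74/4>2/11$, it follows that $w>3/4$. The concave function $0.74\,w(1-w)+9w/11$ exceeds $3/4$ at $w=3/4$ and at $w=1$. So $E+9w/11\geq3/4$, and this is also true if $w\geq1$. Hence
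\begin{equation}\label{defect}
Q-2-\frac14(\ell-1)\geq\sum_j\Big(F_j-\frac{\ell_j}{4}\Big)-1 .
\end{equation}

As $y\notin O$, some component satisfies $E_i<2w_i/11$. The same argument applied to $\Gamma_i$ alone gives $w_i>3/4$. By the isoperimetric inequality for the signed area of a closed plane curve, $z(\cdot,y)|_{\Gamma_i}$ has length greater than $\sqrt3\,\pi$. Thus $\ell_i>\sqrt3/2$, and
$$
F_i-\frac{\ell_i}{4}\geq\frac34\ell_i>0.649 .
$$
The right side of \eqref{defect} is therefore greater than $-0.351$. To prove \eqref{claim}, it remains to show that $y\in B_i$ whenever this right side is negative.

In that case \eqref{F} gives
$$
\sum_{j\neq i}J_j<\frac{32}{19}\cdot0.351<\frac35 .
$$
Next, start at a point of $\Gamma_i$ where $r(\cdot,y)$ attains its maximum $r_{\max}$, and let $\theta$ be the arclength of the spherical curve $e(\cdot,y)|_{\Gamma_i}$. By \eqref{rauch}, the plane arc with polar coordinates $(r,\theta)$ has length at most $2\pi\lambda_i$. Its total angle exceeds $\sqrt3\,\pi$, so it passes through a point $(r_*,\pi)$. Its length is then at least $(r_{\max}+r_*)+(r_{\max}-r_*)$. So $r_{\max}\leq\pi\lambda_i$ and $y\in B_i$. This proves \eqref{claim}.

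Put $W_{ij}=W_{ji}=\iint_{\Gamma_i\times\Gamma_j}cc'\,d\nu\,d\nu$. Integrating the two lower bounds for $Q$ and applying Theorem \ref{count}, we obtain
\begin{equation}\label{master}
a\leq\sum_i\frac12\int_P(F_i+E_i)\,d\mu+\frac9{11}\sum_{i,j}W_{ij}+0.18\sum_i\mu(B_i).
\end{equation}

\subsection{Components that are not isolated}
Let $G$ be their union. We have
\begin{equation}\label{poly}
1-\frac{(2+s^2)s}{3}-\frac9{11}c^2=\frac{(1-s)(11s^2-16s+6)}{33}\geq0,
\end{equation}
with equality only at $s=1$. We sum \eqref{good} over the components in $G$. On $G\times(\Gamma\setminus G)$ we bound the integrand by $1$, and on $G\times G$ we use \eqref{rearr} and \eqref{poly}. This gives
\begin{equation}\label{G}
\sum_{\Gamma_i\subset G}\frac12\int_P(F_i+E_i)\,d\mu+\frac9{11}\sum_{\Gamma_i,\Gamma_j\subset G}W_{ij}\leq\nu(G).
\end{equation}
The inequality is strict if $G\neq\emptyset$, because $s\to0$ at the diagonal.

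\subsection{Isolated components}
Let $\Gamma_i$ be isolated. Write $\lambda=\lambda_i\leq1/50$ and $R=\pi\lambda$. Choose $o\in\varphi(B_i)$ and put $t=r_o$. By the definition of $B_i$,
\begin{equation}\label{far}
\int_{\Gamma\setminus\Gamma_i}\frac{d\nu}{t}<\frac35,\qquad |r(x,y)-t(y)|\leq R\quad\text{for }x\in\Gamma_i,\ y\in P .
\end{equation}
We estimate the three kinds of terms in \eqref{master} that involve $\Gamma_i$.

First, for $x\in\Gamma_i$ we have
$$
\Big(1-\frac rT\Big)_+\leq\frac{(T+R-t)_+}{T}\leq\frac{(T+R)^2}{4Tt}.
$$
The integrand defining $F_i+E_i$ is at most $(1+\varepsilon^2)/r$. We apply \eqref{trunc} with centre $\varphi(x)$ and $T=8/3$, and we use $a\leq21/20$ from Theorem \ref{universal}. This gives
\begin{equation}\label{e1}
\frac12\int_P(F_i+E_i)\,d\mu\leq\lambda\Big(\frac aT+\lambda+\frac35\cdot\frac{(T+R)^2}{4T}\Big)\leq\lambda\,(0.794+1.96\lambda).
\end{equation}

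Second, $B_i\subset D_R(\varphi(x))$ for any $x\in\Gamma_i$. Moreover $\min(r,R^2/r)$ is at most $R$, and also at most $2R^2/(r+R)\leq2R^2/t$. So \eqref{ball1} and \eqref{far} give
\begin{equation}\label{e2}
\mu(B_i)\leq\lambda R+\frac65R^2\leq15\lambda^2 .
\end{equation}

Third, let $y\in\Gamma\setminus\Gamma_i$ and $\delta=\min_{x\in\Gamma_i}r(x,y)$. If $\delta>0$, then by \eqref{rauch} the oscillation of $c'(\cdot,y)$ on $\Gamma_i$ is at most $R/\delta$. Since $\int_{\Gamma_i}c\,d\nu(x)=0$, in every case
$$
\Big|\int_{\Gamma_i}cc'\,d\nu(x)\Big|\leq\lambda\min\Big(1,\frac R{2\delta}\Big)\leq\frac{3\lambda R}{2(\delta+R)}\leq\frac{3\lambda R}{2t(y)} .
$$
Together with $|W_{ii}|\leq\lambda^2$ and \eqref{far}, this yields
\begin{equation}\label{e3}
\frac9{11}\Big(|W_{ii}|+2\sum_{j\neq i}|W_{ij}|\Big)\leq\frac9{11}\Big(1+\frac{9\pi}{5}\Big)\lambda^2\leq5.45\lambda^2 .
\end{equation}

By \eqref{e1}, \eqref{e2} and \eqref{e3}, the absolute values of the terms of \eqref{master} involving $\Gamma_i$ add up to at most
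$$
\lambda\,(0.794+10.11\lambda)\leq0.997\lambda<\lambda_i .
$$
We sum over the isolated components and add \eqref{G}. The result is $a<\sum_i\lambda_i=1$. \qed

\section{Proof of Theorem \ref{dominant}}\label{p4}

\subsection{The area inside an extrinsic ball}
Write $\lambda=\lambda_1=1-b$, and denote averages over $\Gamma_1$ by a bar. As in \cite{Cha}, let $o\in N$ minimize $\overline{r_o^2}$, and put $r=r_o$. The curve $\exp_o^{-1}\circ\varphi|_{\Gamma_1}$ has mean zero, period $2\pi\lambda$ and speed at most $1$. Wirtinger's inequality gives $\overline{r^2}\leq\lambda^2$.

Let $\sigma^2=\overline{(\partial_\tau r)^2}$. Then
$$
\int_{\Gamma_1}r\,\partial_\eta r\,d\nu\leq\frac12\Big(\overline{r^2}+\lambda^2\,\overline{(\partial_\eta r)^2}\Big)\leq\lambda^2\Big(1-\frac{\sigma^2}{2}\Big).
$$
Parametrize $\Gamma_1$ by arclength $t\in[0,2\pi\lambda]$ from an arbitrary point. Integration by parts gives $r(0)-\overline r=\overline{(t-\pi\lambda)\,\partial_\tau r}$. By the Cauchy--Schwarz inequality,
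$$
\Gamma_1\subset D_\rho(o),\qquad\text{where }\rho=\lambda+\frac{\pi\lambda\sigma}{\sqrt3}.
$$

Let $U(R)=\mu(\{r>R\})$. For $R\geq\rho$, inequality \eqref{ball2} gives $a-U(R)\leq\lambda^2(1-\sigma^2/2)+bR$. We have $\lambda^2+b\lambda=1-b$ and $\pi b\lambda\sigma/\sqrt3-\lambda^2\sigma^2/2\leq\pi^2b^2/6$. Hence
\begin{equation}\label{inner}
a\leq1-b+\frac{\pi^2}{6}b^2+b(R-\rho)+U(R)\qquad\text{for }R\geq\rho .
\end{equation}
If $b=0$, we conclude by taking $R$ large. From now on $b>0$.

\subsection{The area outside}
Almost every $R>\rho$ is a regular value of $r$ on $P$ and on $\Gamma$. For such $R$, let $2\pi C(R)$ be the length of $\{r=R\}$. The set $\{r\geq R\}$ is a compact minimal surface with corners, and its boundary has length at most $2\pi(b+C)$. We round the corners and apply Theorem \ref{universal}, or \eqref{simon} if $P$ is not orientable. This gives
$$
U\leq\kappa(b+C)^2 .
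$$
Integrating $\Delta r\geq0$ over $\{r\geq R\}$ gives $\int_{\{r=R\}}|\nabla r|\leq2\pi b$. By the coarea formula and the Cauchy--Schwarz inequality, $C^2\leq-bU'/2$ for almost every $R>\rho$.

Put $u=\sqrt{U/\kappa}\,/b$. This function is non-increasing and right-continuous, and $u\leq1/b$ because $U\leq a\leq\kappa$. Let $R_1$ be the first $R\geq\rho$ with $u(R)\leq2$. Almost everywhere on $(\rho,R_1)$ we have $C\geq b(u-1)$, and hence
$$
1\leq-\kappa b\,\frac{uu'}{(u-1)^2}.
$$
Since $u$ is monotone, integration gives
$$
R_1-\rho\leq\kappa b\int_2^{1/b}\frac{u\,du}{(u-1)^2}\leq\kappa b\Big(1+\log\frac1b\Big).
$$
Also $U(R_1)\leq4\kappa b^2$. The theorem follows from \eqref{inner} with $R=R_1$. \qed

\section{Proof of Theorems \ref{short} and \ref{long} and the Corollaries}\label{p5}

\subsection{Proof of Theorem \ref{short}}
Every component, isolated or not, has $\lambda_i\leq1/50$. So Theorem \ref{isolated} applies. \qed

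\subsection{Proof of Theorem \ref{long}}
Let $\Gamma_1$ be the longest component. The function
$$
b\mapsto b\Big(\frac{\pi^2}6+\kappa\Big(5+\log\frac1b\Big)\Big)
$$
is increasing on $(0,1)$. Its value is less than $0.94$ for $\kappa=21/20$ and $b=1/10$, and less than $0.97$ for $\kappa=2$ and $b=1/18$. In both cases Theorem \ref{dominant} gives $4\pi A/L^2\leq1-0.03\,b$. Finally, $b=0$ only when $\partial P$ is connected. \qed

\subsection{Proof of Corollary \ref{equal}}
Each boundary curve has length at most $L/50$, so Theorem \ref{short} applies. \qed

\subsection{Proof of Corollary \ref{sobolev}}
For almost every $t>0$, Theorem \ref{universal} applies to $P_t=\{f\geq t\}$ after rounding corners. Minkowski's integral inequality gives $\|f\|_{L^2}\leq\int_0^\infty\operatorname{Area}(P_t)^{1/2}\,dt$. The coarea formula gives
$$
\int_0^\infty\operatorname{Length}(\partial P_t)\,dt=\int_P|\nabla f|+\int_{\partial P}f .
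$$
The first assertion follows.

Now suppose that $f$ vanishes on $\partial P$, and let $f^*$ be its symmetric decreasing rearrangement on the plane disc of area $A$. The usual coarea proof of the P\'olya--Szeg\H{o} inequality, with Theorem \ref{universal} applied to the sets $P_t$, gives $\int_P|\nabla f|^2\geq\frac{20}{21}\int|\nabla f^*|^2$. The functions $f$ and $f^*$ have the same $L^2$ norm, and the first Dirichlet eigenvalue of the disc is $\pi j_0^2/A$. This proves the second assertion. \qed

\end{document}
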